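\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage{fullpage}

\setenumerate{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nth}{\varnothing}
\newcommand{\sm}{\setminus}

\title{A short proof of the off-diagonal Ramsey theorem for $3$-uniform tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
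The tight cycle $C^{(3)}_n$ has $n$ vertices placed around a circle, any three consecutive ones forming an edge. Hng recently determined $r(C^{(3)}_{3s+i},C^{(3)}_{3t+j})$ up to $o(s)$ for $s\ge t\ge13$ and $i,j\in\{0,1,2\}$. We give a short proof of this theorem which uses no regularity lemma. Random sampling reduces all four cases to one statement about fractional vertex covers in a coloured complete $3$-graph. The proof works for $s\ge t\ge2$, and the formula fails for $t=j=1$.
\end{abstract}

\maketitle

\section{Introduction}

Given $3$-uniform hypergraphs $H$ and $H'$, their \emph{Ramsey number} $r(H,H')$ is the smallest $N$ for which one cannot colour the triples of an $N$-set red and blue without creating a red $H$ or a blue $H'$. For two cycles in graphs, the analogous number is known exactly and depends on the parities of the lengths~\cite{BE,FS,Rosta}. We consider the \emph{tight cycle} $C_n=C^{(3)}_n$, which has vertex set $\ZZ_n$ and edges $\{x,x+1,x+2\}$ for $x\in\ZZ_n$. In particular, $C_3$ is a single edge.

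For tight cycles, divisibility by $3$ takes the place of parity. Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{H07,H09} proved that $r(C_{3s+i},C_{3s+i})$ is $(4+o(1))s$ for $i=0$ and $(6+o(1))s$ for $i\in\{1,2\}$. The divisible case has since been extended to all uniformities~\cite{LP,Pfenninger}. Recently, Hng~\cite{Hng} solved the off-diagonal $3$-uniform problem asymptotically by proving the following theorem, with $t\ge13$ in place of $t\ge2$ in part~\ref{item:upper}.

\begin{theorem}\label{thm:main}
Let $i,j\in\{0,1,2\}$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:lower} If $s\ge t\ge1$, then
\[
r(C_{3s+i},C_{3t+j})\ge
\begin{cases}
3s+t-1&\text{if }i=0,\ j=0,\\
\max(5s+2i-1,\,3(s+t)+i+j-1)&\text{if }i\ne0,\ j\ne0,\\
5s-1&\text{if }i=0,\ j\ne0,\\
\max(3s+t+i-1,\,5t-1)&\text{if }i\ne0,\ j=0.
\end{cases}
\]
\item\label{item:upper} If $\eta>0$, $s$ is sufficiently large in terms of $\eta$, and $2\le t\le s$, then
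\[
r(C_{3s+i},C_{3t+j})\le\eta s+
\begin{cases}
3s+t&\text{if }i=0,\ j=0,\\
\max(5s,\,3(s+t))&\text{if }i\ne0,\ j\ne0,\\
5s&\text{if }i=0,\ j\ne0,\\
\max(3s+t,\,5t)&\text{if }i\ne0,\ j=0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The proof in~\cite{Hng}, which is the only earlier one we know of, follows the connected matching method of {\L}uczak~\cite{Luczak}. It uses hypergraph regularity in the form of the regular slice and cycle embedding lemmas of~\cite{ABCM}, together with a variant of the latter for lengths not divisible by $3$. It then establishes four lemmas on matchings in almost complete hypergraphs through a series of exchange arguments.

Our proof differs in two ways. First, we replace matchings by fractional vertex covers. The triples which a given weighting fails to cover are automatically tightly connected, and this makes the exchange arguments unnecessary. Second, we replace the reduced hypergraph by a random sample of constant size. The sample is complete, so the structural analysis has no missing edges to keep track of. Two elementary lemmas, one for connecting and one for tiling, show that a forbidden cycle gives small covers in the sample. We quote only Ramsey's theorem and the three classical results listed in Section~\ref{ssec:notation}.

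Several ingredients come from earlier work. The lower-bound colourings are those of~\cite{H09,Hng}, one of them slightly simplified. Lemma~\ref{lem:setup}, and the idea that three components of one colour force a $C_5$ in the other, are due to Haxell et al.~\cite{H07,H09}. We implement that idea with a tournament on red cliques, a device used in~\cite{BCSW,BL}. Lemma~\ref{lem:bowtie} is a weighted form of the bow tie argument of Burr, Erd\H{o}s and Spencer~\cite{BES}; overlapping pairs of edges also produce the constant $5$ in~\cite{Hng}. For earlier uses of duality in hypergraph matching problems, see~\cite{AFHRRS,CM}. Lang and Sanhueza-Matamala~\cite{LSM} use bounded samples and complete blow-ups instead of regularity, and Letzter~\cite{Letzter} reduced the connected matching method for graphs to complete host graphs.

Section~\ref{sec:outline} contains the lower bounds and derives the upper bounds from two lemmas. These are proved in Sections~\ref{sec:covers} and~\ref{sec:sampling}. In Section~\ref{sec:conclusion} we show that the condition $t\ge2$ cannot be dropped.

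\subsection{Notation and definitions}\label{ssec:notation}

A \emph{$3$-graph} is a $3$-uniform hypergraph, which we identify with its edge set, and $K_n$ is the complete $3$-graph on $n$ vertices. Two edges are \emph{adjacent} if they share two vertices. The connected classes of edges under adjacency are the \emph{components}. In a red-blue coloured $3$-graph, components are taken within each colour. A hypothesis $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$.

For $f\colon V\to[0,1]$ and $X\subseteq V$ put $f(X):=\sum_{v\in X}f(v)$, and call $f(V)$ the \emph{weight} of $f$. A triple $e$ is \emph{$f$-heavy} if $f(e)\ge1$, and \emph{$f$-light} otherwise. We call $f$ a \emph{cover} of a $3$-graph if all edges are $f$-heavy. A \emph{fractional matching} assigns non-negative numbers to the edges, with sum at most $1$ at each vertex; its weight is the sum over all edges. We use the following results.

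\begin{enumerate}[label=(T\arabic*)]
\item\label{tool:LP} \emph{Linear programming duality.} In a $3$-graph on $n$ vertices, the minimum weight of a cover equals the maximum weight of a fractional matching. The maximum is attained by a basic solution, which is non-zero on at most $n$ edges.
\item\label{tool:Erdos} \emph{Erd\H{o}s's theorem}~\cite{Erdos}. Let $1/n\ll\gamma,1/p,1/M$ and let $V_1,\dots,V_p$ be sets of size $n$. Every subset of $V_1\times\dots\times V_p$ of size at least $\gamma n^p$ contains a product of $p$ sets of size $M$.
\item\label{tool:Hoeffding} \emph{Hoeffding's inequality}~\cite{Hoeffding}. If $f\colon V\to[0,1]$, $\gamma>0$ and $U$ is a uniformly random $m$-subset of $V$, then $f(U)>(f(V)/|V|+\gamma)m$ with probability at most $e^{-2\gamma^2m}$.
\end{enumerate}

\section{Lower bounds and the reduction for upper bounds}\label{sec:outline}

\subsection{Proving lower bounds}

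All three colourings have two vertex classes, so we can check them together.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:lower}]
Take disjoint sets $X$ and $Y$ with $|X|=3s+i-1$, and call $|e\cap Y|$ the \emph{type} of a triple $e\subseteq X\cup Y$. Along a tight cycle $C$ of length $\ell$, the types of the $\ell$ consecutive triples change by at most $1$ at each step and sum to $3|V(C)\cap Y|$. In particular, if they all equal $1$ or all equal $2$, then $3\mid\ell$. Note also that $X$ is too small to contain $C_{3s+i}$.

If $j=0$, let $|Y|=t-1$, colour type $0$ red and colour the other types blue. A blue $C_{3t}$ would need $t$ vertices of $Y$. This gives the bound $3s+t+i-1$.

If $i,j\ne0$, let $|Y|=3t+j-1$, colour types $0,2$ red and colour types $1,3$ blue. The type is constant along a monochromatic cycle. Hence a red $C_{3s+i}$ would lie in $X$ and a blue $C_{3t+j}$ would lie in $Y$. This gives the bound $3(s+t)+i+j-1$.

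If $j\ne0$, let $|Y|=2s+i-1$, colour type $1$ blue and colour the other types red. Every blue cycle has length divisible by $3$. A red $C_{3s+i}$ does not lie in $X$, so it uses only types $2$ and $3$, and needs at least $\frac23(3s+i)>|Y|$ vertices of $Y$. This gives the bound $5s+2i-1$. We did not use $s\ge t$ here, so exchanging the colours gives the bound $5t+2j-1$ when $i\ne0$.
\end{proof}

\subsection{Proving upper bounds}

The first of our two main lemmas concerns complete $3$-graphs. Its four outcomes correspond to the four bounds just obtained.

\begin{lemma}\label{lem:covers}
There is an absolute constant $c$ with the following property. Let $a,b\ge0$ and colour $K_m$ red and blue. Call a red component \emph{small} if it has a cover of weight at most $a$, and a blue component \emph{small} if it has a cover of weight at most $b$. Call the other components \emph{large}. If every component containing both a $C_5$ and a $C_7$ is small, then one of the following holds.
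\begin{enumerate}[label=(\roman*)]
\item\label{out:none} $m\le\max(3a+b,a+3b)+c$.
\item\label{out:blue} There is a large blue component, and $m\le5a+c$.
\item\label{out:red} There is a large red component, and $m\le5b+c$.
\item\label{out:both} There are large components of both colours, and $m\le3(a+b)+c$.
\end{enumerate}
\end{lemma}

The second lemma supplies the covers. It involves only one colour, and its constants do not depend on the length of the cycle.

\begin{lemma}\label{lem:sampling}
Let $1/n\ll1/m\ll\delta$. Let $p\in\{3,5,7\}$ and $\ell\ge p$ satisfy $\ell\equiv p\pmod3$. Let $G$ be a $3$-graph on $n$ vertices with no $C_\ell$, and let $U$ be a uniformly random set of $m$ of its vertices. With probability greater than $\frac12$, every component of $G[U]$ which contains a $C_p$ has a cover of weight at most $\bigl(\frac{\ell}{3n}+\delta\bigr)m$.
\end{lemma}

A suitable $p$ exists for every $\ell\ge3$ other than $4$. When $3\mid\ell$ we have $p=3$, so the conclusion applies to all components.

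\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:upper}]
We may assume $\eta\le1$. Put $\delta:=\eta/200$ and let $1/s\ll1/m\ll\delta$. The bound to be proved is $\rho+\eta s$, where $\rho$ is the largest of
\[
3s+t,\qquad 5s\ \text{ (if $j\ne0$)},\qquad 5t\ \text{ (if $i\ne0$)},\qquad 3(s+t)\ \text{ (if $i,j\ne0$)}.
\]
Put $n:=\lfloor\rho+\eta s\rfloor$. Then $3s\le n\le7s$ and $n-\rho\ge\eta n/8=25\delta n$.

Suppose that some colouring of $K_n$ has no red $C_{3s+i}$ and no blue $C_{3t+j}$. Then some $m$-set $U$ satisfies the conclusion of Lemma~\ref{lem:sampling} in both colours. Thus Lemma~\ref{lem:covers} applies to the colouring on $U$ with
\[
a:=(s/n+2\delta)m\quad\text{and}\quad b:=(t/n+2\delta)m\le a.
\]
A large red component can occur only if $i\ne0$, and a large blue one only if $j\ne0$. Each of the four outcomes therefore gives
\[
m\le(\rho/n+12\delta)m+c\le(1-13\delta)m+c,
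\]
which is false because $1/m\ll\delta$.
\end{proof}

\section{Proving Lemma~\ref{lem:covers}}\label{sec:covers}

In each case of the proof we find two covers which together account for almost all vertices. Section~\ref{ssec:setup} provides two distinguished components to start from, and Section~\ref{ssec:bowtie} converts a pair of covers into a bound on the number of vertices.

\subsection{The setup}\label{ssec:setup}

We recall an observation from~\cite{H09}, with its proof.

\begin{lemma}\label{lem:setup}
The vertices of a red-blue coloured $K_m$ with $m\ge3$ can be split into sets $R$ and $B$, possibly empty, such that all red edges meeting $R$ lie in one red component and all blue edges meeting $B$ lie in one blue component.
\end{lemma}

\begin{proof}
For a vertex $x$, give each pair $yz$ of other vertices the colour of $xyz$. A graph or its complement is connected, so one of the colours forms a connected graph on all $m-1$ other vertices. Put $x$ in $R$ if red does so, and in $B$ otherwise. For $x\in R$, the red edges through $x$ lie in one component, and every other vertex belongs to one of them. Hence any two vertices of $R$ give the same component. The same argument applies to $B$.
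\end{proof}

\subsection{Counting with bow ties}\label{ssec:bowtie}

The role of a bow tie will be played by a small vertex set which carries weight at least $1$ under each of two functions.

\begin{lemma}\label{lem:bowtie}
Let $f,g\colon V\to[0,1]$ and $d,k\in\NN$. Suppose that for all $k$-sets $X,Y\subseteq V$ with $f<\frac13$ on $X$ and $g<\frac13$ on $Y$, there is a set $Q\subseteq X\cup Y$ with
\begin{equation}\label{eq:bowtie}
|Q|\le3+d,\qquad f(Q)\ge1,\qquad g(Q)\ge1.
\end{equation}
Then $|V|\le\max\bigl(3f(V)+d\,g(V),\ d\,f(V)+3g(V)\bigr)+k$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint sets satisfying~\eqref{eq:bowtie}, and let $h$ be its size. By maximality, one of the two functions, say $f$, is below $\frac13$ on fewer than $k$ of the remaining vertices. Thus
\[
f(V)\ge h+\tfrac13\bigl(|V|-(3+d)h-k\bigr),
\]
that is, $|V|\le3f(V)+dh+k$. Finally, $h\le g(V)$.
\end{proof}

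\begin{corollary}\label{cor:allheavy}
If $f,g\colon V\to[0,1]$ and every triple in $V$ is $f$-heavy or $g$-heavy, then
\[
|V|\le\max\bigl(3f(V)+g(V),\ f(V)+3g(V)\bigr)+3.
\]
\end{corollary}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:bowtie} with $d=1$ and $k=3$. The triple $X$ is $f$-light, while $Y$ is $g$-light and hence $f$-heavy. Move from $X$ to $Y$ inside $X\cup Y$, exchanging one vertex at a time. Let $Q$ be the union of the first $f$-heavy triple and its predecessor, which is $g$-heavy.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:covers}}

By Ramsey's theorem, there is $q$ such that every colouring of $K_{q-2}$ with $2^{27}$ colours contains a monochromatic $K_{12}$. Put $k:=q+r(K_q,K_7)$ and $c:=2k+2q+10$. We may assume that~\ref{out:none} fails; in particular, $m\ge3$.

Take $R$ and $B$ from Lemma~\ref{lem:setup}. If either has fewer than $q$ vertices, replace it by the empty set. Then $V:=R\cup B$ has at least $m-2q$ vertices. We shall only consider triples in $V$, but components always refer to the whole of $K_m$. Let $S$ be the component containing the red edges which meet $R$, and let $A$ be the component containing the blue edges which meet $B$. If $R$ is empty, we put $S:=\nth$ and regard it as small, and likewise for $B$ and $A$. Everything so far is symmetric in the two colours.

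\begin{claim}\label{claim:small}
If $S$ is small, then it has a cover $f$ of weight at most $a+2$ such that either $f\ge\frac13$ on $R$, or $A$ is small and contains every $f$-light triple in $R$.
\end{claim}

\begin{claimproof}
Let $f$ be a cover of $S$ of weight at most $a$, and let $R_0:=\{x\in R:f(x)<\frac13\}$. If $|R_0|\le6$, it suffices to raise $f$ to $\frac13$ on $R_0$. So let $|R_0|\ge7$. An $f$-light triple which meets $R$ is not in $S$ and is therefore blue. Hence $R_0$ is a blue clique. Its component $A'$ contains a $C_5$ and a $C_7$, so it is small.

For any $W\subseteq V$, any two $f$-light triples in $W$ are joined by a sequence of adjacent $f$-light triples in $W$. Indeed, fix three vertices of $W$ with the smallest values of $f$. Any triple in $W$ can be turned into this one, one vertex at a time, without increasing its weight.

Taking $W=R$, we see that $A'$ contains every $f$-light triple in $R$, so we are done if $A'=A$. Suppose that $A'\ne A$, and fix distinct $x,x'\in R_0$. For $y\in B$, the triple $xx'y$ is not blue, since it would then lie in both $A$ and $A'$. So it lies in $S$, which forces $f(y)>\frac13$. Consequently every $f$-light triple in $V$ meets $R$ and is blue. Taking $W=V$, we see that all these triples lie in $A'$. Corollary~\ref{cor:allheavy}, applied to $f$ and a cover of $A'$ of weight at most $b$, now gives~\ref{out:none}, a contradiction.
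\end{claimproof}

Suppose that $S$ and $A$ are both small. Take covers $f$ of $S$ and $g$ of $A$ from Claim~\ref{claim:small} and its counterpart with the colours exchanged. A triple in $R$ is $f$-heavy or lies in $A$. A triple in $B$ is $g$-heavy or lies in $S$. A triple meeting both $R$ and $B$ lies in $S$ or $A$. So every triple is $f$-heavy or $g$-heavy, and Corollary~\ref{cor:allheavy} again gives~\ref{out:none}.

By symmetry, we may therefore assume that $A$ is large. A blue tight cycle meeting $B$ lies in $A$, so
\begin{equation}\label{eq:nocycles}
\text{there cannot be both a blue $C_5$ meeting $B$ and a blue $C_7$ meeting $B$.}
\end{equation}
Given disjoint vertex sets, we describe triples and cycles by words which list the sets containing their vertices. Thus an $XXY$ triple has two vertices in $X$ and one in $Y$.

\begin{claim}\label{claim:cross}
If $X\subseteq B$ and $Y\subseteq V$ are disjoint $4$-sets, then some $XXY$ or $XYY$ triple is red.
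\end{claim}

\begin{claimproof}
Otherwise the cycles $XXYXY$ and $XXYXYXY$ are blue, contrary to~\eqref{eq:nocycles}.
\end{claimproof}

Call a $q$-set $X$ a \emph{cell} if it is a subset of $R$ or a red clique in $B$. Let $C(X)$ be $S$ in the first case and the component of the clique in the second. In both cases $C(X)$ contains every red triple with at least two vertices in $X$, and in the second case $C(X)$ is small. By~\eqref{eq:nocycles} there is no blue $K_7$ in $B$, so every $k$-subset of $V$ contains a cell.

\begin{claim}\label{claim:two}
As $X$ ranges over the cells, $C(X)$ takes at most two values.
\end{claim}

\begin{claimproof}
Suppose that three cells have distinct components. At most one of them lies in $R$, and any two share at most one vertex. So they contain disjoint sets $\{x_h\}$, $\{y_h\}$ and $\{z_h\}$ respectively, indexed by $1\le h\le q-2$. Colour each triple of indices $h<h'<h''$ by the list of colours of the $27$ triples $u_hv_{h'}w_{h''}$ with $u,v,w\in\{x,y,z\}$, and take twelve indices forming a monochromatic clique. Let $X$ consist of the $x_h$ with the first four indices, $Y$ of the $y_h$ with the next four, and $Z$ of the $z_h$ with the last four. The colour of a triple in $X\cup Y\cup Z$ then depends only on how many vertices it has in each set. Write $C(X),C(Y),C(Z)$ for the components of the original cells.

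The $XXY$ and $XYY$ triples are not both red, as $C(X)\ne C(Y)$. By Claim~\ref{claim:cross} they are not both blue. Write $X\to Y$ if $XXY$ is blue and $XYY$ is red, and $Y\to X$ otherwise. Doing the same for the other two pairs defines a tournament on three vertices. It has a directed Hamilton path, so we may assume $X\to Y\to Z$.

Now $XYY$ and $YZZ$ are red, so a red $XYZ$ triple would lie in both $C(Y)$ and $C(Z)$. Hence $XYZ$ is blue, as are $XXY$ and $YYZ$. The cycles
\[
XXYZY\qquad\text{and}\qquad YYZXYXZ
\]
use only these three kinds of triples, and both meet $B$. This contradicts~\eqref{eq:nocycles}.
\end{claimproof}

\textbf{Case 1:} $S$ is large. Then $|R|\ge q$, so $S$ is one of the values in Claim~\ref{claim:two}. The cells in $B$ have small components, so they all have the same one. Thus a single function $f$ of weight at most $a$ covers all cells in $B$. Fewer than $k$ vertices of $B$ have $f<\frac13$, since these vertices contain no cell. Hence $|B|\le3a+k$. As both $S$ and $A$ are large, symmetry gives $|R|\le3b+k$, and~\ref{out:both} follows.

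\textbf{Case 2:} $S$ is small. Now the components of all cells are small. By Claim~\ref{claim:two} there are functions $f$ and $g$, of weight at most $a+2$, such that each of these components is covered by $f$ or by $g$. If $R\ne\nth$, then one of the components is $S$, and we take $f$ from Claim~\ref{claim:small}. Since $A$ is large, $f\ge\frac13$ on $R$.

We check the hypothesis of Lemma~\ref{lem:bowtie} with $d=2$. Passing to subsets, we may suppose that $X$ and $Y$ are cells with $f<\frac13$ on $X$ and $g<\frac13$ on $Y$. Then $X$ is a red clique in $B$ whose triples are $f$-light, so they are $g$-heavy. The triples of $Y$ are $f$-heavy, for the same reason if $Y\subseteq B$, and because $f\ge\frac13$ on $R$ if $Y\subseteq R$.

Claim~\ref{claim:cross}, applied to disjoint $4$-subsets of $X$ and $Y$, gives a red triple $e\subseteq X\cup Y$ which meets both cells. It has at least two vertices in one of them, so it lies in $C(X)$ or $C(Y)$ and is $f$-heavy or $g$-heavy. If $e$ is $f$-heavy, let $Q$ be its union with a triple of $X$ which meets it. Otherwise use a triple of $Y$. In both cases $|Q|\le5$ and $f(Q),g(Q)\ge1$. Lemma~\ref{lem:bowtie} gives $|V|\le5(a+2)+k$, and~\ref{out:blue} follows. \qed

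\section{Cycle embedding and proving Lemma~\ref{lem:sampling}}\label{sec:sampling}

We build long cycles by joining complete tripartite subgraphs with short paths. Lemma~\ref{lem:connect} provides the paths, and Lemma~\ref{lem:tile} provides a cover when there are too few tripartite subgraphs.

A \emph{walk of order $k\ge3$} in a $3$-graph is a sequence $v_1\dots v_k$ of vertices in which any three consecutive terms form an edge. It goes \emph{from $(v_1,v_2)$ to $(v_{k-1},v_k)$}, and its \emph{interior} is $\{v_3,\dots,v_{k-2}\}$. A \emph{path} is a walk without repeated vertices. \emph{Closed walks} are defined in the same way using cyclic sequences.

The first lemma says that, once a few edges are deleted, any walk can be replaced by a short path of the same order modulo $3$. We obtain it by removing sparse cuts, a standard route to robust connectivity (compare~\cite{RRRSS}).

\begin{lemma}\label{lem:connect}
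Let $1/n\ll1/L\ll\eps\le1$. From any $3$-graph on an $n$-set $V$ one can delete at most $\eps n^3$ edges so that the resulting $3$-graph $H$ has at most $\eps^{-2}$ components and the following property. Suppose that $u,v,u',v'$ are distinct, that $H$ has a walk of order $k$ from $(u,v)$ to $(u',v')$, and that $Z\subseteq V$ has size at most $n/L$. Then $H$ has a path from $(u,v)$ to $(u',v')$ whose interior avoids $Z$ and whose order is at most $L$ and congruent to $k$ modulo $3$.
\end{lemma}

\begin{proof}
Put $\theta:=\eps^3/12$. Call the $3n^2$ elements of $V\times V\times\ZZ_3$ \emph{states}, and draw an arc from $(x,y,\alpha)$ to $(y,z,\alpha+1)$ whenever $xyz$ is an edge of the current $3$-graph. We maintain a partition of the states into classes with no arcs between different classes. Start with one class, and apply the following operations for as long as possible.
\begin{enumerate}[label=(\arabic*)]
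\item If a pair of vertices lies in at least one but fewer than $\eps n$ edges, delete these edges.
\item If a class can be split into two parts, each of size at least $\eps^2n^2/2$, so that fewer than $\theta n^3$ edges give arcs between the parts, delete these edges and split the class.
\end{enumerate}
The first operation is applied at most once to each pair, and the second at most $6/\eps^2$ times. Each therefore deletes at most $\eps n^3/2$ edges in total. Let $H$ be the final $3$-graph. If a pair $uv$ lies in an edge of $H$, then at least $\eps^2n^2$ ordered pairs $(x,y)$ satisfy $uvx,vxy\in H$. Edges in different components share no pair, so $H$ has at most $\eps^{-2}$ components.

Now consider a walk as in the statement. The class $\Omega$ containing $(u,v,2)$ also contains $(u',v',k)$. For $4\le h\le L$, let $X_h$ be the set of states $(x,y,\alpha)$ with the following property: for every $T\subseteq V$ with $|T|\le\theta n/6-h$, there is a path from $(u,v)$ to $(x,y)$ whose interior avoids $T$ and whose order is at most $h$ and congruent to $\alpha$. Then $X_4\subseteq X_5\subseteq\dots\subseteq\Omega$. Counting the paths $uvxy$ gives $|X_4|\ge\eps n(\eps n-1)\ge\eps^2n^2/2$.

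Suppose that $h<L$ and $|\Omega\sm X_h|\ge\eps^2n^2/2$. Since the second operation does not apply, at least $\theta n^3$ edges give an arc between $X_h$ and $\Omega\sm X_h$. Every arc lies in a directed triangle
\[
(x,y,\alpha)\to(y,z,\alpha+1)\to(z,x,\alpha+2)\to(x,y,\alpha)
\]
given by the same edge. Hence at least $\theta n^3$ arcs go from $X_h$ to $\Omega\sm X_h$. At most $\theta n^3/2$ of them end in a state with at most $\theta n/6$ in-neighbours in $X_h$, and at most $6n^2$ end in a state whose second coordinate is $u$ or $v$. As all in-degrees are at most $n$, there are at least $\theta n^2/3$ states $(y,z,\alpha)\in\Omega\sm X_h$ with $z\notin\{u,v\}$ and with more than $\theta n/6$ in-neighbours in $X_h$.

All these states belong to $X_{h+1}$. Indeed, given $T$ with $|T|\le\theta n/6-h-1$, choose an in-neighbour $(x,y,\alpha-1)\in X_h$ with $x\notin T$. Take a corresponding path whose interior avoids $T\cup\{z\}$, and append $z$. Thus $|X_{h+1}|\ge|X_h|+\theta n^2/3$. It follows that $|\Omega\sm X_h|<\eps^2n^2/2$ for some $h\le4+9/\theta\le L-2$.

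Finally, there are at least $(\eps n-|Z|-1)^2>\eps^2n^2/2$ paths $xyu'v'$ with $x,y\notin Z$. The corresponding states $(x,y,k-2)$ lie in $\Omega$, so one of them lies in $X_h$. Since $|Z|+2\le\theta n/6-h$, we may take a corresponding path whose interior avoids $Z\cup\{u',v'\}$. Appending $u'v'$ gives the required path.
\end{proof}

An \emph{$M$-block} is a copy of the complete tripartite $3$-graph with three parts of size $M$. We prove the next lemma by comparing tilings with blocks of two different sizes. Enlarging a tiling by passing to smaller pieces is an idea of Koml\'os~\cite{Komlos}; see~\cite{WW} for a recent use without regularity.

\begin{lemma}\label{lem:tile}
Let $1/n\ll1/M,\eps\le1$. Let $G$ be a $3$-graph on an $n$-set $V$, and let $J$ be the maximum number of vertex-disjoint $M$-blocks in $G$. Then there is $f\colon V\to[0,1]$ of weight at most $JM+\eps n$ such that at most $\eps n^3$ edges of $G$ are $f$-light.
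\end{lemma}

\begin{proof}
Put $\lambda:=\eps/6$ and $D:=\lceil1/(\lambda\eps)\rceil$. Choose integers $M=M_0,M_1,\dots,M_D$, independent of $n$, each a sufficiently large multiple of the previous one. Let $\tau_h$ be $M_h$ times the maximum number of disjoint $M_h$-blocks in $G$. A block can be divided into smaller ones, so $n/3\ge\tau_0\ge\dots\ge\tau_D\ge0$. Fix $h$ with $\tau_h-\tau_{h+1}\le\lambda\eps n/3$, and write $P:=M_h$ and $N:=M_{h+1}$.

Take a largest family of disjoint $N$-blocks. Divide the vertices outside it into $N$-sets, leaving fewer than $N$ over. Call these $N$-sets and the parts of the blocks \emph{clusters}. Let $F$ be the $3$-graph on the clusters in which three clusters form an edge if at least $\eps N^3$ edges of $G$ meet all three. By~\ref{tool:LP}, $F$ has a maximum fractional matching $w$ which is non-zero on at most $n/N$ edges. Let $\nu$ be its weight.

For each $E\in F$ in turn, choose $\lfloor\lambda w(E)N/P\rfloor$ $P$-blocks with one part in each cluster of $E$, keeping all chosen $P$-blocks disjoint. This uses at most $\lambda N$ vertices of any cluster. So at every stage at least $(\eps-3\lambda)N^3=\eps N^3/2$ edges across $E$ avoid the used vertices, and~\ref{tool:Erdos} supplies the next block. Afterwards, the unused part of each original $N$-block yields $\lfloor(1-\lambda)N/P\rfloor$ further disjoint $P$-blocks. We have rounded down at most $2n/N$ times, so
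\[
\tau_h\ge\lambda\nu N+(1-\lambda)\tau_{h+1}-2nP/N.
\]
Rearranging, and using that $N$ is much larger than $P$, we obtain
\[
\nu N\le\tau_{h+1}+\frac{\eps n}{3}+\frac{2nP}{\lambda N}\le\tau_0+\frac{\eps n}{2}=JM+\frac{\eps n}{2}.
\]

By~\ref{tool:LP}, $F$ has a cover of weight $\nu$. Let $f$ give each vertex the value of its cluster, and give the leftover vertices value $1$. Then $f(V)\le\nu N+N\le JM+\eps n$. An $f$-light edge of $G$ either has two vertices in one cluster or goes across a non-edge of $F$. There are at most $Nn^2+\eps n^3/6\le\eps n^3$ such edges.
\end{proof}

It remains to combine the two lemmas. If $uv$ appears consecutively in a closed walk and $uvw$ is an edge, we may replace $uv$ by $uvwuv$. We call this a \emph{detour}. It increases the order by $3$ and preserves all consecutive pairs.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Put $\eps:=m^{-8}$, and choose integers $L$ and $M$ with $1/n\ll1/M\ll1/L\ll\eps$. Note that a given set of $h$ vertices lies in $U$ with probability at most $(m/n)^h$.

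Suppose first that $\ell\le2L$. By taking $(\ell-p)/3$ detours, we find a closed walk of order $\ell$ in $C_p$. So the blow-up of $C_p$ with parts of size $2L$ contains $C_\ell$, and is therefore not contained in $G$. By~\ref{tool:Erdos}, $G$ has fewer than $\eps n^p$ labelled copies of $C_p$. Hence $G[U]$ contains a $C_p$ with probability at most $\eps m^p<\frac12$, and we are done.

Now let $\ell>2L$, and let $H\subseteq G$ be given by Lemma~\ref{lem:connect}.

\begin{claim}\label{claim:cycle}
If a component $C$ of $H$ contains a $C_p$ and also contains $J$ disjoint $M$-blocks, then $3J(M-L)<\ell$.
\end{claim}

\begin{claimproof}
Suppose not. Discarding blocks, we may assume that $J$ is least with $3J(M-L)\ge\ell$. Then $\ell\ge2JL$: this holds by assumption if $J=1$, and follows from $\ell>3(J-1)(M-L)$ if $J\ge2$.

Start with the copy of $C_p$, viewed as a closed walk. A detour along an edge makes all three of its pairs consecutive. Since $C$ is a component, repeated detours give a closed walk in which every pair contained in an edge of $C$ appears consecutively, in at least one direction. Its order is congruent to $\ell$ modulo $3$.

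For each block, label its parts $\{x_1,\dots,x_M\}$, $\{y_1,\dots,y_M\}$ and $\{z_1,\dots,z_M\}$ so that $x_1y_1$ appears in the walk. Replace one such appearance by $x_1y_1z_1x_2y_2z_2x_1y_1$, and call the segment $x_1y_1z_1x_2y_2z_2$ the \emph{anchor} of the block. This does not change the order modulo $3$.

The closed walk now consists of $J$ disjoint anchors and $J$ walks, each going from the last pair of an anchor to the first pair of the next. Using Lemma~\ref{lem:connect}, replace these walks one at a time by paths of order at most $L$, preserving their orders modulo $3$. We require each interior to avoid all anchors and all earlier paths. This is possible because they contain at most $J(6+L)\le n/L$ vertices, as $J\le n/M$. The result is a tight cycle whose length is congruent to $\ell$ modulo $3$ and is at most $J(6+L)\le2JL\le\ell$.

The blocks contain $J(M-2)$ disjoint triples $x_hy_hz_h$ with $3\le h\le M$, and the cycle meets at most $JL$ of them. Insert the others one at a time, each immediately before the vertex $x_2$ of its own block. Every insertion gives a tight cycle with three more vertices, and the final length is at least
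\[
6J+3\bigl(J(M-2)-JL\bigr)=3J(M-L)\ge\ell.
\]
So at some stage we have a copy of $C_\ell$, a contradiction.
\end{claimproof}

Let $C$ be a component of $H$ which contains a $C_p$, and let $J$ be the maximum number of disjoint $M$-blocks in $C$. Claim~\ref{claim:cycle} gives $JM\le\ell/3+JL\le\ell/3+\eps n$. Lemma~\ref{lem:tile}, with $\eps^3$ in place of $\eps$, now gives $f_C\colon V(G)\to[0,1]$ of weight at most $\ell/3+2\eps n$ for which at most $\eps^3n^3$ edges of $C$ are $f_C$-light. Call these edges \emph{bad}, for all such $C$, and also call the edges of $G\sm H$ bad. Since $H$ has at most $\eps^{-2}$ components, there are at most $2\eps n^3$ bad edges.

By~\ref{tool:Hoeffding}, with probability at least
\[
1-2\eps m^3-\eps^{-2}e^{-\delta^2m/2}=1-2m^{-5}-m^{16}e^{-\delta^2m/2}>\tfrac12,
\]
the set $U$ contains no bad edge and every function $f_C$ satisfies
\[
f_C(U)\le\Bigl(\frac{\ell}{3n}+2\eps+\frac\delta2\Bigr)m\le\Bigl(\frac{\ell}{3n}+\delta\Bigr)m.
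\]
In this event $G[U]\subseteq H$. So each component of $G[U]$ containing a $C_p$ lies in one of the components $C$ above, and is covered by the restriction of $f_C$ to $U$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Hng~\cite{Hng} suggested that the condition $t\ge13$ might be relaxed. Our proof of Theorem~\ref{thm:main}\ref{item:upper} uses only $3t+j\ne4$, so it also applies when $t=1$ and $j\in\{0,2\}$. Length $4$ is a real exception, as Tur\'an's construction shows; the same colouring is used in~\cite{BL}.

Take disjoint sets $V_h$ of size $2s-1$, indexed by $h\in\ZZ_3$. Colour the triples of the forms $V_hV_hV_h$ and $V_hV_hV_{h+1}$ red, and all other triples blue. Every $4$-set contains a red triple, so there is no blue $C_4=K_4$. Adjacent red triples have the same index $h$, so a red $C_{3s+i}$ would have at least two thirds of its vertices in a single $V_h$, which is impossible. Hence
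\[
r(C_{3s+i},C_4)\ge6s-2,
\]
whereas the formula in Theorem~\ref{thm:main}\ref{item:upper} would give $5s+o(s)$.

Although we avoid regularity, Lemma~\ref{lem:tile} iterates Erd\H{o}s's theorem, and so our estimate for the error term is weak. The error in Lemma~\ref{lem:covers}, on the other hand, is an absolute constant. It would be interesting to know whether $\eta s$ can be replaced by a constant in Theorem~\ref{thm:main}\ref{item:upper} as well.

\end{document}
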